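# Detecting a botnet in a small-world network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A botnet is a set of vertices in a spatial network that choose their neighbours without regard to the geometry. Bet, Bogerd, Castro and van der Hofstad showed how to detect one in a random geometric graph. They asked what happens in small worlds and with inhomogeneous degrees, where they expected their tests to fail. We answer this for geometric inhomogeneous random graphs of bounded average degree in the small-world regime. This class includes continuum long-range percolation, scale-free percolation and the $\mathbb S^1$ form of the hyperbolic model.

Let $\alpha$ be the decay exponent of the edge probabilities. Unless $\alpha/(\alpha-1)$ is an integer, a bot is detectable exactly when it has more than $\alpha/(\alpha-1)$ neighbours in the giant component. This gives the limit of the optimal risk for every fixed botnet size, and a polynomial-time test attains it. Detectability has a phase transition at the percolation threshold. Above it, any diverging number of bots is detected. Below it, in long-range percolation, polynomially many bots are invisible. We also bound the fraction of bots that can be identified, and determine it in a range of parameters.

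## 1 Introduction

Fake accounts and infected machines can imitate the degrees of ordinary vertices more easily than their choice of neighbours. Bet, Bogerd, Castro and van der Hofstad [3] turned this observation into a testing problem. Their null model is a random geometric graph, and under the alternative $k$ vertices connect at random with the same expected degree. They proved that the botnet can be detected if and only if its expected number of edges diverges.

Both of their tests rely on the absence of long edges. The isolated star test looks for an induced subgraph that the geometry forbids. The average distance test looks for shortcuts. Realistic network models have hubs and edges of all lengths, so that no subgraph is forbidden and distances are already short. The first open question in [3] is what can be done in such models.

**Our contribution.** We consider networks in which vertices of weights $w,w'$ at distance $r$ are adjacent with probability of order $\min\{1,(ww'/r^d)^\alpha\}$. For a botnet of fixed size $k$ in a supercritical small world, we prove that

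$$
\text{optimal risk}\;\longrightarrow\;\mathbb P\Big(\text{a bot has at most }\tfrac{\alpha}{\alpha-1}\text{ neighbours in the giant component}\Big)^k ,
$$

provided $\alpha/(\alpha-1)$ is not an integer. For every $\alpha$, the risk vanishes if and only if $k\to\infty$. So long edges and hubs do not change the threshold found in [3], as long as the network percolates. When it does not, the threshold changes. In subcritical long-range percolation it is polynomial in the network size $n$, and at small densities it is $\sqrt n$.

The formula has a simple explanation. An ordinary vertex with $j$ mutually distant neighbours needs $j-1$ macroscopic edges, so the network contains about $n^{1-(j-1)(\alpha-1)}$ such vertices. Neighbours in small components do not count, because nothing reveals where they are.

The difficulty is to decide from the graph alone which neighbours are distant. Degrees are bounded, the graph may be barely supercritical, and the error probability per tested vertex must be $o(1/n)$. Our *distant star test* does this with short random walks.

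**Related work.** Di Persio, Bet and Outaleb [9] identify the whole botnet by local clustering, in the model of [3] with average degree much larger than $\log n$. The papers [5, 13] study the reverse problem of a geometric subgraph planted in an Erdős–Rényi graph. Random walks have long been used against fake accounts, under the assumption that the honest network mixes rapidly [14]. We know of no earlier botnet detection threshold for spatial networks with long edges.

We borrow three ideas. Abraham, Chechik, Kempe and Slivkins [1] remove long edges from Kleinberg's model by counting disjoint paths of bounded length; we count disjoint paths inside a random exploration. Merging clusters over increasing scales is a standard method in long-range percolation [2, 4, 12]. Climbing through vertices of increasing weight is standard for scale-free graphs [6, 8].

## 2 Model formulation and results

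Fix $d\ge1$, $\lambda>0$ and $\alpha\in(1,\infty)$. Let $W\ge1$ be a random variable with $\mathbb E W^{1+\eta}<\infty$ for some $0<\eta\le\min\{1,\alpha-1\}$. Let $\varphi:(0,\infty)\to(0,1)$ be nonincreasing, with

$$
c\min\{1,s^{-\alpha}\}\le\varphi(s)\le C\min\{1,s^{-\alpha}\},\qquad \int_0^\infty-\log(1-\varphi(s))\,ds<\infty .
$$

Under the null hypothesis, the vertices form a Poisson process of unit intensity on the $d$-dimensional torus $\mathbb T$ of volume $n$. They have independent weights distributed as $W$. Vertices $x,y$ are adjacent independently with probability

$$
p(x,y)=\varphi\big(\|x-y\|^d/(\lambda w_xw_y)\big).
$$

The case $W\equiv1$ is continuum long-range percolation. Power-law weights give geometric inhomogeneous random graphs [6] and scale-free percolation [8]. Taking also $d=1$ and $\varphi(s)=1/(1+s^\alpha)$ gives the $\mathbb S^1$ form of the hyperbolic model at temperature $1/\alpha$ [11].

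Under the alternative, these *regular* vertices have intensity $1-k/n$. There is also a set $B$ of $k$ *bots*, with independent weights distributed as $W$. A bot of weight $w$ is adjacent to each other vertex of weight $w'$ independently with probability $\bar p(w,w')$, the average of $p$ over a uniform relative position. Note that

$$
n\bar p(w,w')\uparrow\mu ww',\qquad \mu:=\lambda\int_{\mathbb R^d}\varphi(\|x\|^d)\,dx .
$$

We observe only the graph $G$, with uniformly random labels.

Let $\lambda_c$ be the critical value of $\lambda$ for the existence of an infinite component in the same model on $\mathbb R^d$. Add a vertex $o$ of weight $W$ to that model, and put

$$
\sigma=\mu\,\mathbb E\big[W\,\mathbf 1\{o\leftrightarrow\infty\}\big],\qquad \pi(j)=\mathbb P\big(\mathrm{Poi}(\sigma W)\le j\big).
$$

The mixed Poisson variable is the limiting number of neighbours of a bot in the giant component.

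**General assumptions and notation.** Limits are taken as $n\to\infty$, with the model fixed and $k=o(n)$. The constants $c,C>0$ may change from line to line. We call the model a *small world* if one of the following holds:

- **(LR)** $\alpha<2$.
- **(SF)** There is $\tau<3$ such that $\mathbb P(W\ge w)\ge cw^{1-\tau}$ for all $w\ge1$.

These are the standard regimes of at most polylogarithmic graph distances [4, 8]. Under (SF) the model percolates for every $\lambda>0$. For a graph $H$, we write $H[D]$ for the subgraph induced by the vertices of degree at most $D$.

### 2.1 Detecting a botnet

The risk $\mathcal R(\psi)$ of a test $\psi$ is the sum of its two error probabilities. We begin with the limits of detection.

**Theorem 1.** *Let $k$ be fixed and let $j$ be an integer with $0\le j<\alpha/(\alpha-1)$. Every sequence of tests satisfies $\liminf\mathcal R\ge\pi(j)^k$, even if the weights are observed.*

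Without percolation $\pi\equiv1$, so finitely many bots are invisible. In long-range percolation much more is true.

**Theorem 2.** *Let $W\equiv1$ and $\alpha<2$.*

1. *For every $\lambda<\lambda_c$ there is $c>0$ such that, if $k\le n^c$, every test has risk at least $1-o(1)$.*
2. *There is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, the same holds whenever $k=o(\sqrt n)$.*
3. *For every $\lambda$, counting triangles has vanishing risk if $k/\sqrt n\to\infty$.*

#### 2.1.1 Distant star test

The test uses a small constant $\gamma$, integers $m,r,t$, and small powers $L,D_1,D_2,T,N$ of $n$. They are chosen in Section 4 and depend only on $d$ and the exponents of the problem. Put $\rho=n^{(1-2\gamma)/d}$.

First *hold out* each vertex of $G$ independently with probability $1/\log n$, and call the others *retained*. For a subgraph $H$ of $G$, let $H_0$ be the part induced by the retained vertices. The following procedure gives each vertex $u$ of $H$ a list $\mathcal N(u)$ of vertices that may be near it.

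1. A *move* chooses one of the graphs $H_0[D_1]$, $H_0[D_2]$, $H[T]$ and a length in $\{0,\dots,T\}$, both uniformly. It then runs a simple random walk of that length in that graph. It stays put if its starting vertex is absent or isolated there.
2. From each $u$, run $N$ independent trajectories of $t$ moves. Let $\mathcal E(u)$ be the subgraph that they traverse.
3. Define a graph $\Gamma$ on the vertices of $H$. Join $z$ and $z'$ if both lie in triangles of $H[T]$, and $\mathcal E(z)$ or $\mathcal E(z')$ contains $r$ internally vertex-disjoint paths between them.
4. Let $\mathcal N(u)$ be the set of $u'$ for which $\mathcal E(u)$ and $\mathcal E(u')$ are at $\Gamma$-distance at most $\rho$. If this set has more than $n^{1-\gamma}$ elements, replace it by the empty set.

Call $u$ *deep* if its component in $H_0[D_2]$ has at least $L$ vertices.

**Definition 1.** A vertex $v$ is *flagged* if it has degree at most $L$ and has $m$ neighbours that, in $H=G-v$, are deep and do not appear in one another's lists. The *distant star test* rejects the null hypothesis if some vertex is flagged.

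The test runs in polynomial time and does not use $\lambda$ or $k$.

**Theorem 3.** *Consider a small world with $\lambda>\lambda_c$, and take $m=\lfloor\alpha/(\alpha-1)\rfloor+1$. The distant star test has vanishing type-1 error. Its risk is at most $\pi(m-1)^k+o(1)$ for fixed $k$, and tends to zero if $k\to\infty$.*

Together, Theorems 1 and 3 show that in a supercritical small world the risk can vanish if and only if $k\to\infty$. If $\alpha/(\alpha-1)$ is not an integer, then for every fixed $k$,

$$
\lim_{n\to\infty}\ \inf_\psi\mathcal R(\psi)=\pi\Big(\frac{\alpha}{\alpha-1}\Big)^k .
$$

For example, in the scale-free $\mathbb S^1$ model at temperature below $1/2$, two neighbours in the giant component expose a bot.

### 2.2 Identifying the botnet

As in [3], an estimator $\widehat B$ consists of $k$ vertices, and its risk is $\mathcal R_{\rm est}=\mathbb E|\widehat B\triangle B|/(2k)$. The *distant star estimator* is the set of flagged vertices, padded or trimmed to size $k$.

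**Theorem 4.** *Consider a small world with $\lambda>\lambda_c$. Let $k=n^{\kappa+o(1)}$ with $\kappa\in[0,1)$, and suppose that*

$$
j_\kappa=1+\frac{1-\kappa}{\alpha-1}
$$

*is not an integer. Every estimator has $\liminf\mathcal R_{\rm est}\ge\pi(j_\kappa)$. The distant star estimator with $m=\max\{3,\lfloor j_\kappa\rfloor+1\}$ has $\limsup\mathcal R_{\rm est}\le\pi(m-1)$.*

The two bounds agree when $\alpha<2-\kappa$. In that range the optimal risk is a step function of $\kappa$.

## 3 Discussion

**Remaining parameters.** We do not treat models that satisfy neither (LR) nor (SF). At $\lambda=\lambda_c$ we have only Theorem 1. When $\alpha/(\alpha-1)$ is an integer, our bounds on the limiting risk differ by one neighbour.

**The subcritical exponent.** We expect the threshold $\sqrt n$ to hold for all $\lambda<\lambda_c$ in Theorem 2, but we prove it only for small $\lambda$.

**Finite networks.** The scales in our test are very small powers of $n$. The results describe what is possible in polynomial time, and we make no claim about networks of moderate size.

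## 4 Proofs

Besides the Mecke formula and standard concentration bounds, we use two published results about the model on $\mathbb R^d$.

- **(F1)** There is almost surely at most one infinite component. This is proved in [7] for irreducible stationary marked random connection models, and ours is irreducible because $\varphi>0$.
- **(F2)** If $W\equiv1$ and $\lambda<\lambda_c$, the size of the component of $o$ has an exponential tail [10].

### 4.1 Preliminaries

Let $M=n^\varepsilon$. A *small scale* is a power $M^C$, with $C\ge1$ independent of $\varepsilon$. We choose $\varepsilon$ last, so every small scale may be assumed to be below any given power of $n$. We ignore rounding of side lengths. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $n^{-\omega(1)}$. We intersect polynomially many such events without comment.

By Chernoff bounds and the Mecke formula, the following hold w.o.p.

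- **(R1)** Every unit ball contains at most $\log^2n$ regular vertices.
- **(R2)** Every vertex of weight $w$ has degree at most $w\log^2n$. If $w\ge\log^2n$, it has at least $c\min\{w,n\}$ retained regular neighbours.

Hence, for a small scale $D$, all vertices of $G[D]$ and $G_0[D]$ have weight at most $D^2$. Call such weights *light*. An edge is *$\ell$-long* if it joins light regular vertices at distance greater than $\ell$. To *query* a vertex is to reveal all its edges.

**Lemma 1.** *Condition on positions satisfying (R1), on the weights, and on the held-out set. A light vertex has in expectation at most $\xi_1$ edges that are $\ell$-long, and at most $\xi_2$ light bot neighbours, where*

$$
\xi_1=D^{5\alpha}\ell^{-d(\alpha-1)},\qquad \xi_2=D^5k/n .
$$

*Suppose an adaptive procedure queries at most $N'$ light vertices. The probability that it finds at least $i$ edges that are $\ell$-long and at least $j$ light bots, not counting its starting vertex, is at most $e^2(N'\xi_1)^i(N'\xi_2)^j$.*

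*Proof.* The first claim follows by summing the edge probabilities using (R1). Let $Y_1$ count the long edges revealed, and $Y_2$ the newly revealed edges from a queried vertex to a light bot. Unrevealed edges are independent, so

$$
\mathbb E\big[(1+z_1)^{Y_1}(1+z_2)^{Y_2}\big]\le e^{N'(z_1\xi_1+z_2\xi_2)}.
$$

Apply Markov's inequality with $z_l=1/(N'\xi_l)$. If $k=0$, omit $Y_2$. ∎

The procedures below discard vertices that are not light without querying them. Under (R2) this does not affect their outcome.

Call a vertex $x$ *$s$-rooted* if it lies in a connected subgraph of $G_0$ with $s$ regular vertices, all of weight at most $s^K$ and within distance $s^K$ of $x$.

**Lemma 2.** *Let $\lambda>\lambda_c$. There is $K=K(\eta)$ such that the following holds for every small scale $s$. W.o.p., any given cube $\Lambda$ of side at least $s^{2K}$ contains at least $c|\Lambda|$ vertices that are $s$-rooted. The total weight of all $s$-rooted vertices, divided by $n$, tends to $\sigma/\mu$ in probability.*

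*Proof.* Being rooted is determined within distance $s^K$, so we may compute its probability on $\mathbb R^d$. The retained regular vertices form a thinning that removes a vanishing proportion of the points. Thinning is equivalent to lowering $\lambda$.

If $o\leftrightarrow\infty$, then by (F1) a finite path joins $o$ to the infinite component of a fixed supercritical thinning. So, outside probability $o(1)$, the component of $o$ remains infinite after our thinning.

Explore this component until $s$ vertices, or a vertex of weight above $s^2$, have been found. A vertex of weight $w$ has in expectation at most $Cw^2h^{-\eta}$ new neighbours whose weight or distance from it exceeds $h$. Outside probability $o(1)$, therefore, all weights and edge lengths found are at most $h_1=s^{6/\eta}$.

Suppose a vertex of weight above $s^2$ is found. W.o.p. every such vertex within distance $sh_1$ of $o$ has at least $s$ neighbours. Outside probability $o(1)$, its new neighbours have weight and distance from it at most $h_1^{3/\eta}$. In either case $o$ is rooted, for a suitable $K$.

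Conversely, the probability that the component of $o$ is finite with at least $s$ vertices tends to zero. So the events "$o$ is rooted" and "$o\leftrightarrow\infty$" differ by probability $o(1)$. This gives the required means.

For concentration, cut $\Lambda$ or $\mathbb T$ into cubes of side $2s^K$. These fall into boundedly many classes with independent contributions. Truncate using (R1) and apply Hoeffding's inequality. ∎

Two vertices are joined by a *step inside* a set $X$ if a move from either one ends at the other, without leaving $X$, with probability at least $T^{-4}$. A *chain* is a sequence of steps. Every edge of $G[T]$ is a step inside the set of its two endpoints.

**Lemma 3.** *Let $D\in\{D_1,D_2\}$, $s\le D$ and $T\ge2D^3$. Each vertex $u$ whose component in $G_0[D]$ has at least $s$ vertices can be given a connected set $S(u)\ni u$ of size $s$ in that graph, such that:*

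1. *Every vertex of $S(u)$ is joined to $u$ by a step inside $S(u)$.*
2. *No vertex lies in more than $6D^6$ of these sets.*
3. *$S(u)$ is determined by $G_0$ and can be found with at most $2D^2$ queries.*

*Proof.* Start with $S=\{u\}$. Consider the walk from $u$ in $G_0[D]$. Repeatedly add to $S$ the vertex $y$ that maximizes the probability that the walk first leaves $S$ at $y$, within time $2D^3$. This requires querying only $S$ and its neighbours, which proves 3.

The mean exit time is at most the sum of the degrees in $S$ times the effective resistance from $u$ to the complement of $S$. This is at most $sD\cdot s\le D^3$. There are at most $D^2$ candidates, so the maximal probability is at least $1/(2D^2)$. Some single exit time therefore contributes at least $1/(4D^5)$. Reversing a path changes its probability by a factor of at most $D$, and 1 follows.

Let $P$ be the transition matrix of the walk. If $y\in S(u)$, then $\sum_{i\le2D^3}P^i(y,u)\ge1/(2D^3)$ by reversibility. Summing over $u$ gives 2. ∎

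From now on, $S(u)$ denotes the set with $s=L$ and $D=D_2$. It is defined for every deep vertex $u$.

### 4.2 Short chains connect nearby places

Partition $\mathbb T$ into *cells*, which are cubes of side $R$. Group the cells into *blocks* of side $R^b$, where $b=\lceil\alpha r\rceil+2$. Two blocks are adjacent if their closures meet.

**Proposition 1.** *Consider a small world with $\lambda>\lambda_c$ and $k\le n^{\kappa+o(1)}$, where $\kappa<1$. Fix $r$. There are small scales $R,L,D_1,D_2,T$ and a constant $t_0$, independent of $\varepsilon$, such that w.o.p. the following holds. There are disjoint sets $X_1,\dots,X_r$ of regular vertices, and each cell $Q$ contains anchors $a_i(Q)\in X_i$, such that:*

- *(a) If $Q,Q'$ lie in equal or adjacent blocks, a chain of at most $t_0$ steps inside $X_i$ joins $a_i(Q)$ to $a_i(Q')$.*
- *(b) If $u$ is deep and at least half of $S(u)$ is regular, there is a regular $y(u)\in S(u)$ such that a chain of at most $t_0$ steps joins $u$ to $a_1(Q)$, where $Q$ is the cell of $y(u)$.*
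- *(c) Every block contains a landmark. This is a regular vertex outside $\bigcup_iX_i$ that lies in a triangle of $G[T]$ and is adjacent in $G[T]$ to all $r$ anchors of its cell.*

*Proof.* We take $D_1=M^{K+1}$, $L=R^{2d}$ and $D_2=L^{K+1}$, with $R$ specified below. Every vertex that we use has weight below a small scale that does not depend on $T$. By (R2) we may then choose $T\ge2D_2^3$ so that all of them belong to $G[T]$.

Split the held-out regular vertices at random into boundedly many groups, each with a colour in $\{0,\dots,r\}$. Those of colour $i\ge1$ belong to $X_i$. Every stage below uses new groups. Given $G_0$ and the earlier stages, a new group is a Poisson process of intensity at least $c/\log n$, with independent edges. Fix $\bar w$ with $\mathbb P(W\le\bar w)\ge1/2$.

**Case (LR).** Choose $\zeta>0$ such that

$$
(1+2\zeta)(\alpha-1)<1-2\zeta,\qquad \alpha(1+\zeta)<2-4\zeta .
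$$

*Links.* Take the vertices $z$ of weight at most $\bar w$ in a new group. Thin their edges to retained regular vertices $x$, so that each is present with probability exactly $f(z,x)=c\min\{1,\|z-x\|^{-\alpha d}\}$. Let each $z$ with at least two remaining neighbours select a uniform ordered pair $(x,y)$ of them. We call this a *link* from $x$ to $y$. It gives a chain of two steps.

By (R1), the mean number of remaining neighbours is at most $C\log^2n$. By Jensen's inequality, $z$ selects $(x,y)$ with probability at least $cf(z,x)f(z,y)/\log^4n$. Integrate over the unit ball around $x$ and apply the marking theorem. The numbers of links for different ordered pairs are then independent Poisson variables, with means at least

$$
\min\{1,\|x-y\|^{-\alpha d}\}/\log^6n. \tag{1}
$$

*Packing.* We use the following observation twice. Suppose each object $x$ in a collection has a set $A_x\ni x$ of at least $s$ objects. Choose a maximal subcollection whose sets $A_x$ are disjoint. Add each uncovered $x$ to a chosen set that meets $A_x$. This gives disjoint classes of size at least $s$ that cover the collection. Each member is within two hops of the centre of its class, where a hop goes between some $x$ and an element of $A_x$.

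*Seeds.* Let $R_0$ be a large constant power of $D_1$, and let $R=rR_0$. In each cell choose $r$ disjoint cubes of side $R_0$, and put the retained regular vertices of the $i$th cube into $X_i$. Fix one such cube $\Lambda$. Until the cores have been built, we use only links of its colour.

By Lemma 2, $\Lambda$ contains $c|\Lambda|$ vertices that are $M$-rooted. By (R2), each such $x$ has a set $S'(x)$ from Lemma 3 with $s=M$ and $D=D_1$.

Suppose $S'(x)$ contains a bot or leaves $\Lambda$. Then it contains a regular $z\in\Lambda$ that is within distance $\sqrt{R_0}$ of the boundary, or has a $\sqrt{R_0}$-long edge, or has a light bot neighbour. By (R1), the first claim of Lemma 1 and a Chernoff bound, w.o.p. the number of such $z$ is at most

$$
C|\Lambda|\log^2n\,\Big(R_0^{-1/2}+D_1^{5\alpha}R_0^{-(\alpha-1)/2}+D_1^5k/n\Big)+\log^2n .
$$

This is below $|\Lambda|/D_1^7$ if the exponent of $R_0$ is large and $\varepsilon$ is small. By Lemma 3, only $o(|\Lambda|)$ vertices $x$ are affected. Apply packing to the others.

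Call a collection of disjoint $s$-sets in $\Lambda$ an *$s$-family* if it covers at least $c|\Lambda|$ vertices, and any two vertices of one set are joined by a chain of bounded length inside the colour of $\Lambda$. Cutting the classes just obtained into $M$-sets loses at most half of their vertices, and gives an $M$-family.

*Merging.* Suppose we have an $s$-family covering at least $c_0|\Lambda|$ vertices, and $V=s^{1+2\zeta}\le|\Lambda|$. Partition $\Lambda$ into equal cubes of volume between $V$ and $2^dV$. Call a cube *rich* if the covered vertices have density at least $c_0/4$ in it. At most a quarter of the covered vertices lie outside rich cubes. So at least half of the sets have at least $s/2$ vertices in rich cubes. Call these sets *active*.

Take an active set $A$, and reveal new links from its vertices in rich cubes, one vertex at a time. As long as fewer than $s^\zeta$ other sets have been reached, the current cube contains at least $c_0V/8$ vertices of unreached sets. By (1), the current vertex links to one of them with conditional probability at least $V^{1-\alpha}/\log^7n$.

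Since $sV^{1-\alpha}\ge s^{2\zeta}$, w.o.p. every active set links to at least $s^\zeta$ other sets. Apply packing to the active sets and cut the classes to equal size. This gives an $\lceil s^{1+\zeta}\rceil$-family. Its density has fallen by a factor of at most $4$, and its chain lengths have grown by a bounded factor.

The ratio $\log|\Lambda|/\log M$ is constant. After boundedly many rounds we therefore obtain a set of size at least $|\Lambda|^{1-2\zeta}$ with bounded chain diameter. Call it the *core* of $\Lambda$, and choose the anchor in it.

*Joining cores.* Consider a cube of volume $V$ that is a union of cells. Its cores of colour $i$ contain at least $cV^{1-2\zeta}$ vertices in total. Take two such cubes within distance $CV^{(1+\zeta)/d}$. By (1), the number of new links of colour $i$ between their cores has mean at least

$$
V^{2-4\zeta-\alpha(1+\zeta)}/\log^7n .
$$

So w.o.p. there is such a link for every pair of cubes. If the union of the cores has chain diameter at most $h$ in all cubes of volume $V$, it then has chain diameter at most $2h+2$ in all cubes of volume $V^{1+\zeta}$. Boundedly many iterations prove (a).

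For (b), count new links from the regular vertices of $S(u)$ to the colour-$1$ cores of their own cells. Their mean is at least $LR^{-\alpha d}/\log^7n$, a positive power of $n$. W.o.p. one exists, and we let $y(u)$ be its starting point. Lemma 3 joins $u$ to $y(u)$.

**Case (SF).** Take $R=M$ and choose $\zeta>0$ with $(\tau-1)(1+\zeta)<2$. Put $w_0=R^{d/2}$ and $w_{j+1}=w_j^{1+\zeta}$. For each colour and each $j$ use a separate group, and call its vertices with weight in $[w_j,w_j^2]$ the *hubs of level $j$*. Since $\mathbb P(W>w^2)\le Cw^{-2}$, these hubs have intensity at least $w_j^{1-\tau}/\log^2n$. W.o.p. every cell contains a hub of level $0$ in each colour. These are the anchors.

Hubs of levels $j$ and $j+1$ within distance $2w_j^{2/d}$ are adjacent with probability at least $c$. The ball of radius $w_j^{2/d}$ around a hub of level $j$ contains in expectation at least

$$
w_j^{2-(\tau-1)(1+\zeta)}/\log^3n
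$$

hubs of level $j+1$ and the same colour. So w.o.p. every hub of level $j$ has such a neighbour in that ball. Likewise, any two hubs of level $j$ and the same colour, within distance $w_j^{2/d}$, have a common neighbour of that colour.

Choose a constant $J$ with $w_J^{2/d}\ge R^{b+1}$. Climbing from level $0$ to level $J$ covers distance $o(w_J^{2/d})$. Hence any two level-$0$ hubs of the same colour, in equal or adjacent blocks, are joined by a chain of at most $2J+2$ steps. This proves (a).

For (b), the unit balls around the regular vertices of $S(u)$ cover volume at least $cL/\log^2n$, by (R1). Since $Lw_0^{1-\tau}\ge R^d$, w.o.p. some regular $y(u)\in S(u)$ is adjacent to a level-$0$ hub of colour $1$ within distance $1$. That hub is joined to the anchor as in (a).

**Landmarks.** In both cases, now reveal colour $0$. Independently for each cell, with probability at least $R^{-\alpha dr}/\log^4n$, the cell contains a triangle of colour-$0$ vertices of weight at most $\bar w$, one of which is adjacent to all $r$ anchors. A block has at least $R^{(\alpha r+1)d}$ cells, so (c) holds w.o.p. ∎

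### 4.3 The lists contain all nearby vertices

Fix $\gamma\in(0,1/4)$ and $\kappa<1$, and put

$$
\delta=\frac{\gamma}{4d},\qquad \beta=\tfrac12\min\{\delta(\alpha-1),\,1-\kappa\},\qquad r=\lceil4/\beta\rceil .
$$

Take the scales of Proposition 1, and set $t=2t_0+2$ and $N=\lceil T^{4t}\log^2n\rceil$.

Let $\mathcal T$ be the event that no bot lies in a triangle whose weights are all at most $T^2$. The expected number of such triangles is $O(kT^8/n)$, so $\mathbb P(\mathcal T)\to1$ when $k\le n^{\kappa+o(1)}$.

**Proposition 2.** *Under the assumptions of Proposition 1, run the list procedure on $G$. On $\mathcal T$, outside an event of probability $O(n^{-3})$, the vertex $y(u)$ is defined for every deep $u$, and for all deep $u,u'$,*

$$
S(u)\cap S(u')\ne\emptyset\quad\text{or}\quad\|y(u)-y(u')\|\le\rho\qquad\Longrightarrow\qquad u'\in\mathcal N(u).
$$

*Proof.* *Edges of $\Gamma$ are short.* Sampling $\mathcal E(u)$ needs a small scale of queries. Apply Lemma 1 with $D=T$ and $\ell=n^\delta$. Both $N'\xi_1$ and $N'\xi_2$ are at most $n^{-\beta}$. So, outside probability $O(n^{-3})$, every $\mathcal E(u)$ contains fewer than $r$ long edges and bots in total, not counting $u$.

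On $\mathcal T$, both endpoints of an edge of $\Gamma$ are regular. One of the $r$ disjoint paths between them therefore avoids all bots and long edges. Thus every edge of $\Gamma$ has length at most $n^{2\delta}$.

*No list is emptied.* For a simple random walk with degrees at most $T$, reversibility gives $\sum_xP^i(x,y)\le T$. Hence the expected number of trajectories visiting a given vertex is at most $Nt(T+1)T^t$. The trajectories are independent, so w.o.p. each vertex lies in at most a small scale of the graphs $\mathcal E(u')$. With (R1) and the previous paragraph, every list has size at most

$$
M^C(\rho n^{2\delta})^d\le n^{1-\gamma}.
$$

*Nearby vertices are listed.* A trajectory follows a given chain of at most $t$ steps with probability at least $T^{-4t}$. So w.o.p. each chain from $u$ that we use below is followed by some trajectory from $u$, inside the prescribed sets.

In particular $S(u)\subseteq\mathcal E(u)$ for deep $u$. This settles the case of intersecting sets. It also shows that $S(u)$ contains at most $r$ bots, so $y(u)$ is defined.

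Let $z,z'$ be landmarks of adjacent blocks. By (a) and (c), for each $i$ the graph $\mathcal E(z)$ contains a path from $z$ to $z'$ with interior in $X_i$. These paths are internally disjoint, so $z$ and $z'$ are adjacent in $\Gamma$.

Finally, by (a), (b) and (c), $\mathcal E(u)$ contains the landmark of the block of $y(u)$. If $\|y(u)-y(u')\|\le\rho$, the two landmarks are at $\Gamma$-distance at most $\rho/R^b+2\le\rho$. ∎

### 4.4 Proof of Theorems 3 and 4: The test and the estimator

In Theorem 3 set $\kappa=0$. In both theorems $(m-1)(\alpha-1)>1-\kappa$, so we can choose $\gamma$ with

$$
(m-1)(\alpha-1)(1-3\gamma)>1-\kappa. \tag{2}
$$

*Regular vertices are rarely flagged.* Assume that $k=0$, or that $k=n^{\kappa+o(1)}$ and $m\ge3$. By the Mecke formula it suffices to consider an added regular vertex $v$. Then $G-v$ has the law of the original graph, and Proposition 2 applies to it.

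Suppose $v$ is flagged through the neighbours $u_1,\dots,u_m$. By Proposition 2, the sets $S(u_i)$ are disjoint and the points $y(u_i)$ are at mutual distances greater than $\rho$. Put $\ell=\rho/(mL+1)$.

If $m'$ of these sets contain no bot, then together with $v$ they span a connected graph on at most $mL+1$ vertices. Deleting its $\ell$-long edges separates the corresponding points $y(u_i)$. So it has at least $m'-1$ such edges. One of the following therefore occurs:

- There are at least $m-1$ long edges.
- There is one bot and at least one long edge.
- There are at least two bots.

All of these are found by querying $v$ and building $S(u)$ for its at most $L$ neighbours. This takes $N'\le D_2^3$ queries. In Lemma 1 with $D=D_2$ we have

$$
N'\xi_1\le n^{-(1-3\gamma)(\alpha-1)}\le n^{-\beta},\qquad N'\xi_2\le M^Ck/n\le n^{-\beta}.
$$

The expected number of flagged regular vertices on $\mathcal T$ is thus

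$$
O\Big(n^{1-(m-1)(\alpha-1)(1-3\gamma)}+kM^Cn^{-\beta}+n^{-2}\Big)=o(\max\{k,1\}), \tag{3}
$$

by (2). With $k=0$, this shows that the type-1 error vanishes.

*Bots are often flagged.* This part holds for every $k=o(n)$. Let $U$ be the set of $L$-rooted vertices. It does not depend on the bots. By (R2), its vertices are deep in $G-v$ for every bot $v$.

Fix a bot $v$. With probability tending to one, its weight is at most $\log n$ and its degree is at most $L$. Given the weights, its edges are independent of $G-v$ and of the lists computed there. Every list has at most $n^{1-\gamma}$ elements. So the expected number of pairs of distinct neighbours $u,u'\in U$ of $v$ with $u'\in\mathcal N(u)$ is at most

$$
Cn^{2-\gamma}\big(L^K\log n/n\big)^2=o(1).
$$

Outside probability $o(1)$, therefore, $v$ is flagged whenever it has $m$ neighbours in $U$.

By Lemma 2, for any fixed number $k_0$ of bots, their numbers of neighbours in $U$ converge to independent $\mathrm{Poi}(\sigma W)$ variables. The type-2 error is thus at most $\pi(m-1)^{k_0}+o(1)$ whenever $k\ge k_0$. Since $\sigma>0$, we have $\pi(m-1)<1$, and Theorem 3 follows.

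For the estimator, $\mathcal R_{\rm est}=1-\mathbb E|\widehat B\cap B|/k$. The expected number of flagged bots is at least $(1-\pi(m-1)-o(1))k$. Trimming removes no more vertices than there are flagged regular vertices. So (3) gives the upper bound in Theorem 4. ∎

### 4.5 Proof of Theorems 1 and 4: No method does better

We reveal the weights. Adding one bot is then a Markov kernel $\mathsf K$ on weighted unlabelled graphs. Let $\mathbb P_0$ be the null law. Changing the Poisson intensity from $1-k/n$ to $1$ costs $O(k/\sqrt n)$ in total variation, so the alternative is within that distance of $\mathbb P_0\mathsf K^k$.

Write $\omega$ for a null configuration with its positions. Let $\nu$ be the law of the component of a vertex added at the origin. For a finite configuration $\mathcal C$, let $h_{\mathcal C}(y,w)$ be the probability that a vertex at $y$ with weight $w$ has a neighbour in $\mathcal C$. Put $a(\mathcal C)=\int h_{\mathcal C}$, integrating over position and weight.

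Given that $\mathcal C$ is the component of the added vertex, the remaining points are Poisson with intensity $1-h_{\mathcal C}$. Their density with respect to $\omega$ is $e^{a(\mathcal C)}\prod_{y\in\omega}(1-h_{\mathcal C}(y))$. Let $Z_{\mathcal C}(\omega)$ be the average of this density over all translates of $\mathcal C$.

Let $\mathcal C_x$ be the component of $x$, rooted at $x$ and considered up to translation. The Mecke formula gives

$$
\mathbb E\,\frac1n\sum_xf(\mathcal C_x,\omega-\mathcal C_x)=\int\mathbb E\big[Z_{\mathcal C}(\omega)f(\mathcal C,\omega)\big]\,\nu(d\mathcal C). \tag{4}
$$

The Poisson generating functional gives $\mathbb EZ_{\mathcal C}=1$ and

$$
\mathrm{Cov}(Z_{\mathcal C},Z_{\mathcal C'})=\frac1n\int_{\mathbb T}\Big(e^{\int h_{\mathcal C}h_{\mathcal C'+x}}-1\Big)\,dx. \tag{5}
$$

Call a bounded translation-invariant function $g(v,\omega)$ *quasi-local* if, for a typical vertex $v$ and uniformly in large $n$, it can be approximated in $L^1$ by functions of the configuration within a fixed distance of $v$. Such approximations are independent at distant vertices. Hence $n^{-1}\sum_vg(v,\omega)$ differs from its mean by $o(1)$ in $L^1$. By truncation, the same holds for $w_v\,g(v,\omega)$.

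Fix $s$. Up to $o(1)$ in total variation, a bot of weight $w$ makes $\mathrm{Poi}(\mu w\mathbb EW)$ independent picks of a vertex, with probabilities proportional to the weights. Call a pick *large* if its component has more than $s$ vertices, and *small* otherwise. This property is quasi-local. So the number $I$ of large picks converges to $\mathrm{Poi}(\sigma_sW)$, where $\sigma_s\downarrow\sigma$ as $s\to\infty$.

*Step 1: removing the small components.* Suppose $\mathcal C$ has bounded size, diameter and weights. For $\mathcal C'=\mathcal C$, the exponent in (5) is bounded and tends to zero as $\|x\|\to\infty$. So $Z_{\mathcal C}\to1$ in $L^2$.

These quantities are tight for a small pick. By (4), its component is therefore asymptotically independent of the remaining configuration, which asymptotically has the null law. Both statements hold in total variation. Different small picks lie in different components with high probability, so we can iterate.

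Let $F$ be the weighted graph formed by the bot and its small components, rooted at the bot $v$. Up to $o(1)$, the graph with one bot can now be sampled as follows. Take $(F,I)$ and an independent null configuration $\omega$, and join $v$ to $I$ large picks $u_1,\dots,u_I$ in $\omega$.

*Step 2: inserting $F$.* Condition on $I=i$. If $i\ge1$, place the vertices of $F$ independently and uniformly in the unit ball around $u_1$, and add the edge $vu_1$. If $i=0$, use the unit ball around a uniform point. Call the resulting configuration $\omega'$. At a cost of $o(1)$, replace the normalizing sum in the law of $u_1$ by its mean.

By the Mecke formula, $(\omega',v)$ has a density $g(v,\omega')/n$ with respect to the null law times counting measure on the vertices. For $i\ge1$, the function $g$ is a sum over the choices of $u_1$ among the neighbours of $v$, each of which determines $F$. For $i=0$ it has a single term. Each term is a ratio:

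- The numerator is $n$ times the density of our choice of $u_1$, if any, and of the graph, weights and positions of $F$.
- The denominator is the null probability that the inserted points receive exactly the prescribed edges.

These ratios are tight under the law of $(\omega',v)$. Indeed $0<\varphi<1$, and the integrability of $-\log(1-\varphi)$ controls the probability of having no further edges.

Given $\epsilon'>0$, we can therefore choose $A$ with the following property. Restricting $|F|$, the weights in $F$ and $w_{u_1}$ to be at most $A$, and truncating each ratio at $A$, removes mass at most $\epsilon'$. The truncated $g$ is bounded and quasi-local, so its average over the vertices concentrates. Up to $O(\epsilon')+o(1)$, we may thus sample $\omega'$ from the null law and then choose $v$ with probability proportional to $g(v,\omega')$.

*Step 3: adding the other edges.* If $i\le1$, we have shown that the graph is close to the null law. Otherwise we must join $v$ to $u_2,\dots,u_i$. Up to $O(\epsilon')+o(1)$, these are large picks in $\omega'$ of bounded weight.

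Call a pair *macroscopic* if its distance exceeds $n^{1/d}/\log n$. Deleting all macroscopic edges changes $g$, and the property of being large, at a vanishing fraction of the vertices. So we may make all our choices in the graph without these edges. Condition on that graph, with its positions and weights.

The macroscopic edges are now independent, each with probability $p_e\ge cn^{-\alpha}$. We plant among them an independent star with centre $v$ and $i-1$ leaves. Each of its vertices takes any given value with probability $O(1/n)$. With probability $1-o(1)$ its edges are distinct and macroscopic, and we condition on this.

Two independent such stars share $l\ge1$ edges with probability $O(n^{-1-l})$. The second moment of the likelihood ratio is the mean of $\prod1/p_e$ over the shared edges. It is therefore at most

$$
1+C\sum_{l=1}^{i-1}n^{l(\alpha-1)-1},
$$

which tends to one if $i<\alpha/(\alpha-1)$. So, for such $i$, the final graph is close to the null law.

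Let $n\to\infty$, then $\epsilon'\to0$, then $s\to\infty$. We obtain $\mathbb P_0\mathsf K\ge\pi(j)\mathbb P_0$, up to a measure of mass $o(1)$. Applying $\mathsf K$ repeatedly gives $\mathbb P_0\mathsf K^k\ge\pi(j)^k\mathbb P_0$ in the same sense. Hence every test has risk at least $\pi(j)^k-o(1)$, which proves Theorem 1.

*Identification.* Build the alternative from the regular graph by adding one bot first and the other $k-1$ afterwards. Let $f(H,x)$ be the probability that $x\in\widehat B$ after $k-1$ bots have been added to the weighted graph $H$. Then $\sum_xf(H,x)\le k$.

Steps 1–3 apply unchanged at intensity $1-k/n$, up to the second moment computation. With probability $1-o(1)$, the planted edges are the only macroscopic edges at $v$. On this event, the graph rooted at $v$ has density at most

$$
Cn^{-i}\,n^{\alpha(i-1)}=Cn^{(i-1)(\alpha-1)-1}
$$

with respect to the null law times counting measure, for $i\ge1$. For $i=0$ the bound is $C/n$.

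So the probability that the first bot has $I=i$ and belongs to $\widehat B$ is at most

$$
O(\epsilon')+o(1)+Ck\,n^{\max\{i-1,0\}(\alpha-1)-1}.
$$

The last term vanishes for $i<j_\kappa$. Letting $\epsilon'\to0$ and $s\to\infty$ gives $\liminf\mathcal R_{\rm est}\ge\pi(j_\kappa)$, and completes the proof of Theorem 4. ∎

### 4.6 Proof of Theorem 2: Subcritical networks hide many bots

Since $\mathsf K$ is a Markov kernel, the total variation distance between the two hypotheses is at most

$$
k\,\|\mathbb P_0\mathsf K-\mathbb P_0\|_{\rm TV}+O(k/\sqrt n). \tag{6}
$$

We bound the first term by making Steps 1 and 2 quantitative.

Component sizes on the torus are stochastically dominated by those on $\mathbb R^d$. To see this, explore a component and lift each new vertex to the copy nearest to its parent. Lifting can only increase other distances, and so only increases the intensity of undiscovered points. By (F2), $|\mathcal C|$ has an exponential tail under $\nu$, uniformly in $n$.

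We have $a(\mathcal C)\le\mu|\mathcal C|$. The exponent in (5) is at most $\min\{a(\mathcal C),a(\mathcal C')\}$, and its integral over $x$ is $a(\mathcal C)a(\mathcal C')$. Using $e^u-1\le ue^u$,

$$
\mathrm{Cov}(Z_{\mathcal C},Z_{\mathcal C'})\le n^{-1}e^{2\mu(|\mathcal C|+|\mathcal C'|)}. \tag{7}
$$

Put $\mu_n=n\bar p$. Let $\mathbb Q$ be the law of an unordered list $(\mathcal C_1,\dots,\mathcal C_J)$ of $J\sim\mathrm{Poi}(\mu_n)$ independent samples from $\nu$. Let $F$ be the graph obtained by joining a new root to their roots, and let $S=|F|$.

*Removal.* Up to $O(n^{-1/2})$ in total variation, a bot picks $J$ independent uniform vertices. These lie in different components outside probability $O(1/n)$. Apply (4) and (7) to each pick. The graph with one bot is then within

$$
O\Big(n^{-1/2}+\int\min\{1,n^{-1/2}e^{2\mu|\mathcal C|}\}\,d\nu\Big) \tag{8}
$$

of the disjoint union $G\sqcup F$, where $G\sim\mathbb P_0$ is independent of $F$.

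*Insertion.* Fix $s\le\sqrt n$ and consider lists with $S\le s$. Place the root of $F$ at the origin and the root of $\mathcal C_i$ at $x_i$. Let $\chi(x_1,\dots,x_J)$ be the probability that there are no edges between the pieces other than those of $F$.

A component in which every edge at the root is a bridge determines such a list. The value of $a$ on the whole component is at most $\mu_n+\sum_ia(\mathcal C_i)$. Hence the measure on lists induced by $\nu$ is at least $\Xi\cdot\mathbb Q$, where

$$
\Xi=\int\chi(x_1,\dots,x_J)\prod_{i=1}^J\frac{p(0,x_i)}{\mu_n}\,dx_i .
$$

Restrict each $x_i$ to the ball of volume $\lambda S$ around the origin, where $p(0,x_i)\ge cS^{-\alpha}$. For uniform points in this ball, each of the at most $S^2$ pairs in $\chi$ contributes at most $C/S$ to the mean of $-\log\chi$. Jensen's inequality gives $\Xi\ge(cS^{1-\alpha})^Je^{-CS}$. Since $S^J\le J!\,e^S$,

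$$
1/\Xi\le C_0^S\,(J!)^{\alpha-1},
$$

with $C_0$ independent of $\lambda$.

There is therefore a function $g\le1/\Xi$ on rooted components such that $g\nu$ induces the restriction of $\mathbb Q$ to $\{S\le s\}$. Put $Y=n^{-1}\sum_xg(\mathcal C_x)$, so that $\mathbb EY=\mathbb Q(S\le s)$. For any function $f$ of the unlabelled graph with $|f|\le1$, equations (4) and (7) give

$$
\big|\mathbb E[Yf(G)]-\mathbb E[f(G\sqcup F);S\le s]\big|\le n^{-1/2}\,\mathbb E_{\mathbb Q}[e^{2\mu S};S\le s].
$$

In $\mathbb EY^2$, pairs of vertices in the same component contribute at most $n^{-1}\int|\mathcal C|g^2\,d\nu$. By the Mecke formula, pairs in different components contribute at most $\iint g(\mathcal C)g(\mathcal C')\,\mathbb E[Z_{\mathcal C}Z_{\mathcal C'}]\,d\nu\,d\nu$. So

$$
\mathrm{Var}\,Y\le n^{-1}\Big(\mathbb E_{\mathbb Q}[S/\Xi;S\le s]+\mathbb E_{\mathbb Q}[e^{2\mu S};S\le s]^2\Big).
$$

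Combine these estimates with (8), which is controlled by the same expectations restricted to $J=1$. With $C_1=2C_0e^{2\mu}$ and $C_0\ge1$,

$$
\|\mathbb P_0\mathsf K-\mathbb P_0\|_{\rm TV}=O\Big(n^{-1/2}\big(1+\mathbb E_{\mathbb Q}[C_1^S(J!)^{\alpha-1};S\le s]\big)+\mathbb Q(S>s)\Big). \tag{9}
$$

The variable $S$ has an exponential tail. Also $\mathbb E(J!)^{\alpha-1}$ is bounded, because $\alpha<2$. Taking $s$ to be a small multiple of $\log n$ makes (9) polynomially small. With (6), this proves part 1.

For part 2 take $s=\sqrt n$, and note that

$$
\mathbb E_{\mathbb Q}\big[C_1^S(J!)^{\alpha-1}\big]\le C_1\sum_{j\ge0}\frac{\big(\mu\,\mathbb E_\nu C_1^{|\mathcal C|}\big)^j}{(j!)^{2-\alpha}} .
$$

The size $|\mathcal C|$ is dominated by the total progeny of a $\mathrm{Poi}(\mu)$ branching process, and $C_1$ stays bounded as $\lambda\to0$. For small $\lambda$ the sum is therefore bounded uniformly in $n$. Then (9) is $O(n^{-1/2})$, and (6) proves part 2.

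For part 3, the number of triangles under the null hypothesis has mean $\Delta_n$ of order $n$. Its variance is $O(n)$, since $p$ is bounded and integrable. Under the alternative, the triangles on regular vertices have mean $(1-k/n)^3\Delta_n$ and variance $O(n)$. The expected number of triangles containing a bot is $O(k/n)$. The two means differ by order $k$, so Chebyshev's inequality separates the hypotheses when $k/\sqrt n\to\infty$. ∎
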